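\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dev}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\hat{\mathcal{A}}}
\newcommand{\F}{\hat{\mathcal{F}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mlambda}{\boldsymbol{\lambda}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On the rigidity of the Lie--Poisson brackets of hydrodynamics in three and more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
In one space dimension every dispersive deformation of a nondegenerate Poisson bracket of hydrodynamic type is removed by a Miura transformation. In two dimensions this is false. We prove that it is true, to all orders, for the bracket of the three-dimensional compressible barotropic fluid, and for Novikov's Lie--Poisson bracket of vector fields in every dimension $d\geq3$. We compute the second Poisson cohomology of these degenerate brackets in all dispersive degrees. It vanishes apart from two explicit classes in dimension three, and we show that both classes are obstructed.
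\end{abstract}

\section{Introduction}
This paper solves the triviality problem for two basic Poisson brackets of continuum mechanics. We first recall the brackets and what is known about their deformations.

\subsection{Lie--Poisson brackets of hydrodynamic type and their deformations}
The momentum density $p=(p_1,\ldots,p_d)$ of a $d$-dimensional medium carries the Lie--Poisson bracket of the algebra of vector fields \cite{N82}. In the $\lambda$-bracket notation of \cite{C15} it reads
\begin{equation}\label{eq:LP}
\{{p_i}_{\mlambda}p_j\}=-(p_i\lambda_j+p_j\lambda_i+\dev_ip_j).
\end{equation}
We denote it by $P_{LP}$. For $d=3$, adding a mass density $\rho>0$ with
\begin{equation}\label{eq:E}
\{{p_i}_{\mlambda}\rho\}=-(\rho\lambda_i+\dev_i\rho),\qquad\{\rho_{\mlambda}\rho\}=0
\end{equation}
gives the bracket $P_E$ of the compressible barotropic Euler equations \cite{MG80,N82}. Both are of hydrodynamic type in the sense of Dubrovin and Novikov \cite{DN84}.

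Let the fields $u$ take values in an open set $U$. A \emph{dispersive deformation} of a bracket $P$ of hydrodynamic type is a formal Poisson bracket $P+\sum_{j\geq1}\epsilon^jP_j$, where $P_j$ is a local bivector with $j+1$ derivatives and with coefficients smooth on $U$. It is \emph{trivial} if it is reduced to $P$ by a Miura transformation $u\mapsto u+\sum_{j\geq1}\epsilon^jF_j$, where $F_j$ is a differential polynomial with $j$ derivatives. Infinitesimal deformations of order $\epsilon^{k-1}$ are classified by the Poisson cohomology $H^2_k(P)$, and obstructions lie in $H^3(P)$.

For nondegenerate brackets in one dimension all deformations are trivial \cite{G02,DMS05,DZ}. The perturbation theory of one-dimensional Hamiltonian PDEs starts from this theorem. Casati \cite{C15} raised the problem in several dimensions. He wrote the equations for the first order deformations of \eqref{eq:LP}, and proved that these are trivial for $d=2$. He later found a two-dimensional space of nontrivial second order infinitesimal deformations, again for $d=2$ \cite{C16,C18}. Results to all orders are known for scalar brackets. Their cohomology is infinite-dimensional for $d\geq2$ \cite{CCS17,C26}, and for $d=2$ their deformations depend on infinitely many constants \cite{CCS18}.

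These results on scalar brackets rest on a reduction to the operator $\dev_x$, which is not available for $P_E$ or for $P_{LP}$. The symbols of these two brackets have rank at most two, so they are degenerate for $d\geq3$. Degenerate brackets can have nontrivial deformations even in one dimension \cite{S16}. We know of no earlier solution of the problem for $P_E$, or for $P_{LP}$ with $d\geq3$.

\subsection{The rigidity theorem}
Throughout, $U$ is a nonempty convex open set, contained in $\{\rho>0\}$ in the case of $P_E$.

\begin{thm}\label{thm:main}
Every dispersive deformation of $P_E$ is trivial. For $d\geq3$, every dispersive deformation of $P_{LP}$ is trivial.
\end{thm}

Thus a local Hamiltonian dispersive perturbation of the three-dimensional barotropic Euler equations can always be written with the classical bracket, all the corrections being moved into the Hamiltonian. In contrast with the one-dimensional case, this does not follow from a vanishing theorem alone.

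\begin{thm}\label{thm:coh}
Let $P=P_E$, or $P=P_{LP}$ with $d\geq3$, and let $k\geq2$. Then $H^2_k(P)=0$, with two exceptions:
\begin{enumerate}
\item $P=P_E$ and $k=4$;
\item $P=P_{LP}$, $d=3$, $0\notin U$ and $k=5$.
\end{enumerate}
In each of these cases $H^2_k(P)$ is spanned by one class $Q$, and $[Q,Q]\neq0$ in $H^3_{2k}(P)$.
\end{thm}

The two cocycles are \eqref{eq:QE} and \eqref{eq:QLP}. The idea of the proof is to stratify the space of jets of the fields by singularity type. On the large strata the field has a normal form, and the cohomology reduces to that of its stabilizer. A Hartogs principle shows that strata of codimension three support no infinitesimal deformations. They can support obstructions, and here they do.

Several ingredients are classical. The descent in Lemma \ref{lem:descent} comes from the theory of gravitational anomalies \cite{BDK90}; see \cite{W24} for the local cohomology of vector fields with trivial coefficients. Lemma \ref{lem:gauge} is a form of the local triviality of transitive Lie algebroids. We use the theorem of Gelfand and Fuks \cite[\S2.2]{F86} and a variant of Martinet's normal form \cite{M70}. The one-form $\tau$ in \eqref{eq:QE} is the cocycle of toroidal Lie algebras \cite{RM94}. Billig \cite{B05} paired it with a magnetic field to deform magnetohydrodynamics; here it is paired with the vorticity.

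Section \ref{sec:tools} develops the tools. Sections \ref{sec:E} and \ref{sec:LP} treat $P_E$ and $P_{LP}$. The longer computations are in the appendices.

\section{The Poisson complex}\label{sec:tools}
\subsection{Local multivectors}
We use the $\theta$-formalism \cite{G02,CCS17}. Let $\A$ be the algebra of differential polynomials in the fields $u^a$ and in odd conjugate variables $\theta_a$, with coefficients in $C^\infty(U)$. It is graded by the number $q$ of odd variables (upper index) and by the number $k$ of derivatives (lower index). Local multivectors form the quotient $\F=\A/\sum_i\dev_i\A$, and the projection is written $\int$.

A bivector $P$ defines an odd derivation $D_P$ which commutes with the $\dev_i$:
\[
D_Pu^a=\frac{\delta P}{\delta\theta_a},\qquad D_P\theta_a=\frac{\delta P}{\delta u^a},\qquad\Big[P,\int f\Big]=\int D_Pf.
\]
If $[P,Q]=0$, then $D_P$ and $D_Q$ anticommute. The Poisson cohomology $H^q_k(P)$ is that of $(\F,[P,\cdot\,])$.

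Let $\theta^i$ and $\phi$ be conjugate to $p_i$ and $\rho$. Up to an overall sign,
\[
P_{LP}=\int p_i\theta^j\dev_j\theta^i,\qquad P_E=P_{LP}+\int\rho\,\theta^j\dev_j\phi.
\]
Write $D=D_P$. For $P_{LP}$ we have
\begin{equation}\label{eq:D1}
D\theta^i=\theta^j\dev_j\theta^i,\qquad Dp=\mathcal L_\theta p,
\end{equation}
where $p$ is a one-form with values in densities. For $P_E$ we use the one-form $v=p/\rho$. Then $D\theta^i$ is as before, and
\begin{equation}\label{eq:D2}
D\rho=\dev_j(\rho\theta^j),\qquad Dv=\mathcal L_\theta v+\ud\phi,\qquad D\phi=\theta^j\dev_j\phi.
\end{equation}

So $(\A,D)$ is the Chevalley--Eilenberg complex of a Lie algebra $\mathfrak g$ with coefficients in functions of the jet of $u$. Here $\mathfrak g$ is the algebra $W_d$ of formal vector fields, or $W_3\ltimes\R[[x]]$ for $P_E$. Each $\xi\in\mathfrak g$ gives a contraction $\iota_\xi$, and $L_\xi=[D,\iota_\xi]$ acts as zero in cohomology. For translations, $\iota_i=\dev/\dev\theta^i$ and $[D,\iota_i]=\dev_i$.

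\subsection{Descent and localization}
\begin{lemma}\label{lem:descent}
Let $(M,D)$ be a complex in nonnegative degrees. Let $\iota_1,\ldots,\iota_d$ be anticommuting operators of degree $-1$ which commute with all $\dev_i=[D,\iota_i]$. Assume that the horizontal complex $(M\otimes\Lambda[\ud x],\ud x^i\dev_i)$ is exact below the top degree. Then the maps $a\mapsto\int\iota_{i_1}\cdots\iota_{i_j}a$ give an isomorphism
\[
\bigoplus_{j=0}^dH^{q+j}(M)\otimes\Lambda^j\R^d\cong H^q\Big(M\big/\sum\nolimits_i\dev_iM\Big).
\]
In particular $H^q(M)=0$ for $q<d$.
\end{lemma}
\begin{proof}
The operator $\exp(\ud x^i\iota_i)$ conjugates $D$ to $D+\ud x^i\dev_i$ on $M\otimes\Lambda[\ud x]$. By hypothesis, taking the top form modulo divergences is a quasi-isomorphism from the latter complex. For the last claim take $q<0$ and $j=d$.
\end{proof}

The hypothesis holds for $\A/\R$ by the algebraic Poincar\'e lemma \cite[\S2.6]{CCS17}. Hence
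\begin{equation}\label{eq:descent}
H^q_k(P)\cong\bigoplus_{j=0}^dH^{q+j}_k(\A)\otimes\Lambda^j\R^d,\qquad k\geq1.
\end{equation}
To find $H^2(P)$ we therefore need $H^q(\A)$ for $q\leq d+2$.

Let $C\subset\A$ be the subcomplex of polynomials in the jets of $(p,\theta)$ or of $(\rho,v,\theta,\phi)$, possibly with $p_1$ or $\rho$ inverted. It has a further grading, the \emph{homogeneity} $m$. For $P_{LP}$ this is the degree in the jets of $p$. For $P_E$ it is the degree in the jets of $\rho$, at fixed $v$. The corresponding Euler operator $E$ commutes with $D$. We write $H^q(C)_{(m)}$ for the part of homogeneity $m$.

Let $f_1,\ldots,f_n\in C^0$ be homogeneous elements which are part of a system of polynomial generators. The \v Cech sequence
\[
0\to C\to\bigoplus_iC[f_i^{-1}]\to\cdots\to C[(f_1\cdots f_n)^{-1}]\to N\to0
\]
is exact, $N$ being defined as the last cokernel. Let $\check C$ be the total complex formed by the localized terms. There is a long exact sequence
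\begin{equation}\label{eq:les}
\cdots\to H^{q-n}(N)\to H^q(C)\to H^q(\check C)\to H^{q-n+1}(N)\to\cdots.
\end{equation}

\begin{lemma}[Hartogs principle]\label{lem:hartogs}
Let $m\neq0$. Then $H^q(N)_{(m)}=0$ for $q<d$. Consequently, if the localized terms have no cohomology of homogeneity $m$ in degrees $q<d+n$, neither has $C$.
\end{lemma}
\begin{proof}
Let $V$ be the span of the jet variables $u^a_I$ counted by $E$. It is a free $\R[\dev_1,\ldots,\dev_d]$-module, and hence so is $V\otimes N$ with the Leibniz action. The map $N\to V\otimes N$, $f\mapsto\sum u^a_I\otimes\dev f/\dev u^a_I$, commutes with the $\dev_i$. So does the multiplication $V\otimes N\to N$. Their composition is $E$. Thus $N_{(m)}$ is a direct summand of a free module, and Lemma \ref{lem:descent} applies to it. The second claim follows from \eqref{eq:les}.
\end{proof}

\subsection{Normal forms and stabilizers}
Let $\mathcal G$ be the group of formal diffeomorphisms fixing the origin. For $P_E$ we extend it by the transformations $v\mapsto v+\ud\chi$.

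Let $K$ be $\A$ or $C$, or an algebra obtained from them by localizing, by adjoining a root of an invertible function, or by fixing some even jet coordinates and setting their differentials to zero. Let $Y$ be the space whose coordinates are some, or all, of the even jet coordinates of $K$. Its de Rham complex $\Omega_Y$, smooth or algebraic according to the case, maps to $K$ by $\ud f\mapsto Df$. For $y\in Y$ with maximal ideal $\mathfrak m_y$, put $K_y=K/(\mathfrak m_y,D\mathfrak m_y)$. If $Y$ consists of whole jets, then $K_y$ is the complex of continuous cochains of the stabilizer $\mathfrak k\subset\mathfrak g$ of $y$.

\begin{lemma}\label{lem:gauge}
Suppose that an element $g$ of $\mathcal G$, whose coefficients are functions on $Y$, carries the fibre over the variable point of $Y$ onto the fibre over $y$.
\begin{enumerate}
\item There is an isomorphism $K\cong\Omega_Y\otimes K_y$ of differential $\Omega_Y$-algebras.
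\item Suppose also that $K$ is graded by homogeneity and that $Y$ is irreducible and consists of whole jets. Let $\xi$ be a formal vector field, vanishing at the origin, which acts on the jet $y$ as $E$ does. Then each homogeneity occurring in $H^q(K)$ is an eigenvalue of $-L_\xi$ on $H^j(\mathfrak k)$ for some $j\leq q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Assemble the generators of $K$ into Taylor series $u(x),\theta(x),\phi(x)$. For a diffeomorphism $g$ define new series by
\[
u=g^*\tilde u,\qquad\tilde\theta\circ g=\theta^j\dev_jg-Dg,\qquad\tilde\phi\circ g=\phi.
\]
For a function $\chi$ put $v=\tilde v+\ud\chi$ and $\tilde\phi=\phi+\theta^j\dev_j\chi-D\chi$. By the chain rule the new series again satisfy \eqref{eq:D1} or \eqref{eq:D2}. The $Y$-coordinates of $\tilde u$ are constant, so these series define a morphism $K_y\to K$, and hence a morphism $\Omega_Y\otimes K_y\to K$. The same formulas for $g^{-1}$ define its inverse.

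(2) By (1), $H(K)$ is a free $H(\Omega_Y)$-module. Evaluation at $y$ identifies its quotient by $H^{>0}(\Omega_Y)H(K)$ with $H(\mathfrak k)$. By Cartan's formula $E$ acts as zero on $H(\Omega_Y)$. On $H(K)$ it acts as $E-L_\xi$ does. This last operator preserves $\mathfrak m_y$ and induces $-L_\xi$ on the cochains of $\mathfrak k$.
\end{proof}

As a first application, let $Y$ be a space of values of the fields. For $P_E$ put $r=\rho$. A dilation of one coordinate and a linear $\chi$ take any value to $(\rho,v)=(1,0)$. For $P_{LP}$ with $0\notin U$, a linear change of coordinates makes $r=p_1$ positive on the convex set $U$. A matrix in $SL_d(\R[p,r^{-1}])$ then takes $p$ to a fixed value.

In both cases invert $r$ in $C$. Apply the lemma to $\A$ with $Y=U$, and to $C$ with $Y=\{r\neq0\}$. We get
\begin{equation}\label{eq:compare}
H(\A)\cong H(C_y),\qquad H(C)\cong\Lambda[D\log r]\otimes H(\A).
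\end{equation}
The inclusion $C\subset\A$ induces the projection with kernel $D\log r\cdot H(C)$.

\section{The bracket of the compressible fluid}\label{sec:E}
The bracket $P_E$ is preserved by the maps $p\mapsto p+\rho a$, with $a$ constant, and by rescalings of $\rho$. So we may assume that $U$ contains the point $\rho=1$, $p=0$. Let $\omega=\ud v$ be the vorticity.

\subsection{Cohomology of the bracket}
\begin{lemma}\label{lem:Ecoh}
The space $\bigoplus_{q=1}^5H^q(\A)$ has a basis of four classes, of bidegrees $(q,k)=(3,0)$, $(3,1)$, $(4,0)$ and $(5,4)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:gauge}(1) three times: to the values of $(\rho,v)$; to the derivatives of $\rho$, with $g\colon x^1\mapsto\int_0^{x^1}\rho\,\ud x^1$; and to the symmetrized derivatives of $v$, with $\chi=\int_0^1x^iv_i(tx)\,\ud t$. It follows that $\A$ is quasi-isomorphic to its quotient $\bar C$ generated by the jets of a divergence-free field $\theta$, the jets of the closed form $\omega$, and the undifferentiated $\phi$. In $\bar C$ we have
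\[
D\phi=\varpi:=\tfrac12\omega_{ij}\theta^i\theta^j.
\]
Give $\rho_I,v_I,\theta_I,\phi_I$ the weights $w=|I|,|I|+1,|I|-1,|I|$. The Euler vector field acts on $C$ as $3m+w$. Hence the surjection $H(C)\to H(\bar C)$ takes homogeneity $m$ to weight $w=-3m$.

\emph{Positive weight.} We apply Lemma \ref{lem:hartogs} to the three components of $\omega$. Suppose that one of them is inverted. Then the vector field $\rho^{-1}\curl v$ can be straightened to $\dev_z$ over the ring of functions of the jet. The form $\omega$ becomes an area form in the other two coordinates, and a change of those makes it $\ud y^1\wedge\ud y^2$. We obtain the normal form $\rho=1$, $v=y^1\ud y^2$.

An element of its stabilizer commutes with $\dev_z$ and preserves $v$ up to the differential of its function part. So all its coefficients are independent of $z$. Take $\xi=z\dev_z$ in Lemma \ref{lem:gauge}(2). On the cochains of the stabilizer, $-L_\xi$ counts the jets of the $z$-component of $\theta$, so its eigenvalues are nonnegative. All the localized complexes are therefore acyclic for $m<0$. By Lemma \ref{lem:hartogs}, $H^q(\bar C)$ has no positive weight for $q\leq5$.

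\emph{Nonpositive weight.} The algebra $\mathfrak{sl}_3$ acts on $\bar C$, with connection $\dev_j\theta^i$ and curvature $\mathcal R^i_j=\theta^l\dev_l\dev_j\theta^i$. Put $c_n=\tr\mathcal R^n$. By Chevalley's theorem \cite{GHV}, $\bar C$ is quasi-isomorphic to $\bar C_{\rm bas}\otimes\Lambda[h_2,h_3]$, with $Dh_n=c_n$. Here $\bar C_{\rm bas}$ consists of the invariants which do not involve the first derivatives of $\theta$.

The weight of an invariant is divisible by three, and only the three $\theta^i$ have negative weight. So, apart from a possible factor $\phi$, the basic elements with $w\leq0$ are the following.
\begin{itemize}
\item In weight $-3$ there is $\vol=\theta^1\theta^2\theta^3$.
\item In weight $0$ and without $\omega$, they are the restrictions of the $\mathfrak{gl}_3$-basic cochains of $W_3$. These are the polynomials in $c_1,c_2,c_3$ of degree at most six \cite[\S2.2]{F86}. On divergence-free fields $c_1=0$, while $1,c_2,c_3$ remain nonzero.
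\item In weight $0$ and with $\omega$, the possible types are $\omega\,\theta\theta$, $\dev\omega\,\vol$ and $\omega\,\dev^2\theta\,\vol$. The first gives $\varpi$. The other two contain no invariants, because $\dev\omega$ and $\dev^2\theta$ span irreducible modules of dimensions $8$ and $15$.
\end{itemize}
The resulting complex is $\Lambda[\phi,h_2,h_3]\otimes\langle1,\varpi,c_2,c_3,\vol\rangle$. All products among $\varpi,c_2,c_3,\vol$ vanish. Its cohomology in degrees $1$ to $5$ has the basis $\vol$, $\phi\varpi$, $\phi\,\vol$, $\phi c_2$.
\end{proof}

The first two classes correspond to the mass and the helicity. By \eqref{eq:descent}, $H^2_4(P_E)$ is one-dimensional and $H^2_k(P_E)=0$ for all other $k\geq2$.

\subsection{The exceptional cocycle}
Let $\Theta$ be the matrix $(\dev_j\theta^i)$, and put
\begin{equation}\label{eq:QE}
Q=\int\omega\wedge\tau,\qquad\tau_l=\tr(\Theta\,\dev_l\Theta).
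\end{equation}
This bivector has four derivatives. From $D\Theta=\theta^j\dev_j\Theta-\Theta^2$ we get $D\tau=\mathcal L_\theta\tau+\frac13\ud\tr\Theta^3$. Also $D\omega=\mathcal L_\theta\omega$ and $\ud\omega=0$. Hence $[P_E,Q]=0$.

\begin{lemma}\label{lem:Eobs}
The trivector $[Q,Q]$ is not a coboundary.
\end{lemma}
\begin{proof}
For divergence-free fields put $S(\xi,\eta)=\curl\tr(\dev\xi\,\ud\dev\eta)$. On plane waves,
\[
S(a_1e^{k_1x},a_2e^{k_2x})=(a_1\cdot k_2)(a_2\cdot k_1)\,k_1\times k_2\;e^{(k_1+k_2)x}.
\]
We have $\delta Q/\delta p=\rho^{-1}\curl\tau$ and $\delta Q/\delta\phi=0$. So at $\rho=1$ the trivector $[Q,Q]$ is a nonzero multiple of $\int p\cdot J$, where
\[
J(\xi_1,\xi_2,\xi_3)=S(S(\xi_1,\xi_2),\xi_3)+\text{cyclic}.
\]
For $\xi_1=e^{x^1}\dev_2$, $\xi_2=e^{x^2}\dev_1$, $\xi_3=e^{x^3}\dev_1$ we find $J=e^{x^1+x^2+x^3}(\dev_1-\dev_2)$. Thus $J\neq0$.

Suppose that $[Q,Q]=[P_E,T]$ with $T\in\F^2_7$. The conditions $\rho=1$, $\phi=0$, $\operatorname{div}\theta=0$ are preserved by $D$. Impose them and take the part linear in $p$ at $p=0$. Then $T$ becomes $\int p\cdot Z(\theta,\theta)$, where $Z$ is a vector-valued bidifferential operator with constant coefficients, homogeneous of order seven. Up to a nonzero factor, $J$ is the Chevalley--Eilenberg differential of $Z$. This differential is $SL_3$-equivariant and $J$ is invariant. By complete reducibility we may take $Z$ invariant.

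Consider the symbol $Z(a_1,k_1;a_2,k_2)$. An element of $SL_3$ makes the third components of $k_1$ and $k_2$ vanish. Now apply $\operatorname{diag}(t,t,t^{-2})$. Each monomial of the symbol is multiplied by $t^{-5}$, $t^{-8}$ or $t^{-11}$, whereas the components of a vector are multiplied by $t$ or $t^{-2}$. So $Z=0$, which contradicts $J\neq0$.
\end{proof}

In particular $Q$ is not a coboundary. This proves Theorem \ref{thm:coh} for $P_E$.

\section{The bracket of vector fields}\label{sec:LP}
\subsection{Cohomology of the bracket}
For $P_{LP}$ the Euler vector field acts on $\A^q_k$ as $(d+1)E+k-q$. So a nonzero class of homogeneity $m$ satisfies
\begin{equation}\label{eq:weight}
(d+1)m=q-k.
\end{equation}
We use the theorem of Gelfand and Fuks that $H^q(W_d)=0$ for $0<q\leq2d$ \cite[\S2.2]{F86}.

\begin{lemma}\label{lem:LPcoh}
Let $d\geq3$. If $0\in U$, then $H(\A)\cong H(W_d)$. If $0\notin U$, then $H^q(\A)=0$ for $0<q<2d-1$, and for $d=3$ we have $\dim H^5_5(\A)\leq1$.
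\end{lemma}
\begin{proof}
Let $0\in U$. On every monomial $k-q\geq-d$. So on the ideal generated by the jets of $p$, the operator $(d+1)E+k-q$ has the inverse
\[
f\mapsto\frac1{d+1}\int_0^1f(tp_I,\theta_I)\,t^{\frac{k-q}{d+1}-1}\,\ud t.
\]
This ideal is therefore acyclic, and the quotient is the cochain complex of $W_d$. The same holds for the polynomial complex $C$, with nothing inverted.

For the case $0\notin U$, take this $C$ and $f_i=p_i$ in \eqref{eq:les}. By Lemma \ref{lem:hartogs}, $H^q(N)_{(m)}=0$ for $q<d$ and $m\neq0$. For $m=0$ only the subcomplex $k=q$ matters, by \eqref{eq:weight}. A monomial of $N_{(0)}$ contains every $p_i$ in its denominator, so it has at least $d$ differentiated $p$'s in its numerator. Thus $q=k\geq d$. For $q=d$ the cochains are
\begin{equation}\label{eq:res}
\frac{h(A)\,\theta^1\cdots\theta^d}{p_1\cdots p_d},\qquad A=(\dev_jp_i),
\end{equation}
with $h$ a homogeneous polynomial of degree $d$. None of them is a nonzero coboundary. A cocycle of this lowest degree is killed by $L_\xi=[D,\iota_\xi]$ for linear $\xi$, so its $h$ is $SL_d$-invariant. Now \eqref{eq:les} gives
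\[
H^0(\check C)=\R,\qquad H^q(\check C)=0\quad(0<q<2d-1),\qquad H^{2d-1}(\check C)\cong H^d(N).
\]

Let $\check\Omega\subset\check C$ be the \v Cech--de Rham complex of the variety $\{p\neq0\}$. Its cohomology is spanned by $1$ and by the class of $\prod_iDp_i/p_i$, of degree $2d-1$. The latter maps to \eqref{eq:res} with $h=\det$, so it is nonzero in $H(\check C)$. Therefore $\check C/\check\Omega$ is acyclic below degree $2d-1$, and its cohomology in that degree is $H^d(N)/\R\det$.

On the other hand, by Lemma \ref{lem:gauge} each term of $\check C/\check\Omega$ has the form $\Omega_Y\otimes(C_y/\R)$, with $y=(1,\ldots,1)$. Suppose that $C_y/\R$ is acyclic below degree $q$. Then so is each term, and evaluation at $y$ identifies the $q$-th cohomology of each term with $H^q(C_y/\R)$. It follows that $H^q(\check C/\check\Omega)\cong H^q(C_y/\R)$. By induction and \eqref{eq:compare},
\[
H^q(\A)=0\quad(0<q<2d-1),\qquad H^{2d-1}(\A)\cong H^d(N)/\R\det.
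\]
For $d=3$, the part with $k=5$ is the part with $m=0$. The cubic $SL_3$-invariants of a bilinear form $A$ are spanned by $\det A$ and $\det(A+A^T)$. This gives the last claim.
\end{proof}

We have $d+2<2d-1$ for $d\geq4$, and $d+2\leq2d$ for $d=3$. So \eqref{eq:descent} proves Theorem \ref{thm:coh} for $d\geq4$, and also for $d=3$ when $0\in U$.

\paragraph{Remark}For $d=2$ the same count gives one class in $H^3_3(\A)$. By \eqref{eq:descent} it accounts for the two classes in $H^2_3(P_{LP})$ found by Casati \cite{C16,C18}.

\subsection{Contact points and Martinet points}
From now on $d=3$ and $0\notin U$. We call the coordinates $(x,y^1,y^2)$ and denote $\dev_x$ by a prime or a subscript $x$. The indices $a,b$ take the values $1,2$. Write
\[
p=r\,\alpha\otimes\ud x\,\ud y^1\ud y^2,\qquad\alpha=\ud x+v_a\,\ud y^a,
\]
and let $r$ be inverted in $C$. Put
\[
X_a=\dev_a-v_a\dev_x,\qquad\mu=X_1v_2-X_2v_1,\qquad\mu_a=X_a\mu,\qquad s=\mu/r.
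\]
Then $\alpha\wedge\ud\alpha=\mu\,\ud x\,\ud y^1\ud y^2$, so the plane field $\ker p$ is contact where $\mu\neq0$. The form $\psi=s^{-1/3}\alpha$ satisfies $p=\psi\otimes(\psi\wedge\ud\psi)$, and a vector field preserves $p$ if and only if it preserves $\psi$.

The functions $\mu,\mu_1,\mu_2$ can replace $\dev_1v_2$, $\dev_1^2v_2$, $\dev_1\dev_2v_2$ as polynomial generators of $C$. Let $B=C/(\mu,D\mu)$.

\begin{lemma}\label{lem:strata}
Let $m$ be a nonzero integer. Claims \textup{(1)--(3)} below remain true after inverting further nonzero homogeneous functions.
\begin{enumerate}
\item If one of $\mu',\mu_1,\mu_2$ is inverted, then $b\mapsto b\,D\mu/\mu$ is a quasi-isomorphism of degree one from $B$ to $C[\mu^{-1}]/C$.
\item $H^q(C[\mu^{-1}])_{(m)}=0$ for $q\leq5$.
\item $H^q(B[\mu_a^{-1}])_{(m)}=0$ for all $q$.
\item $H^q(C)_{(m)}=0$ for $q\leq5$.
\end{enumerate}
\end{lemma}

The proof uses the following fact, proved in Appendix \ref{app:A}. See \cite{GKF72,V75} for closely related computations.

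\begin{lemma}\label{lem:Po}
Let $\mathfrak p=\R[[y^1,y^2]]$ with the standard Poisson bracket. Give the cochain $f_I\colon f\mapsto\dev^If(0)$ the weight $|I|-2$. For $q\leq5$, the weights occurring in $H^q(\mathfrak p)$ lie between $-4$ and $0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:strata}]
(1) Under the hypothesis, $D\mu$ is part of a basis of odd generators modulo $\mu$. Filter $C[\mu^{-1}]$ by the subcomplexes $C_n=\mu^{-n}C+\mu^{-n-1}D\mu\,C$, $n\geq0$. Then $C_0/C\cong B\,D\mu/\mu$. For $n\geq1$ we have $C_n/C_{n-1}\cong\mu^{-n}B\oplus\mu^{-n-1}D\mu\,B$. This complex is acyclic, because $D\mu^{-n}=-n\mu^{-n-1}D\mu$.

(2) Adjoin $s^{1/3}$; the original complex is a direct summand of the new one. Over the new ring we straighten the Reeb field of $\psi$ and normalize the transversal area form. This gives the Darboux form $\psi=\ud z+y^1\ud y^2$, whose stabilizer is $\mathfrak p$. Take $\xi=\frac16(2z\dev_z+y^a\dev_a)$ in Lemma \ref{lem:gauge}(2). On cochains of weight $w$, the operator $-L_\xi$ equals $-w/6$. By Lemma \ref{lem:Po}, only homogeneities between $0$ and $2/3$ occur for $q\leq5$.

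(3) We construct a normal form over the ring $B^0[\mu_a^{-1}]$, over which the Taylor series of $s$ vanishes at the origin. We have
\[
\ud\psi=s^{-4/3}\beta,\qquad\beta=s\,\ud\alpha-\tfrac13\ud s\wedge\alpha.
\]
At the origin, $\ud s$, $\alpha$ and one of the $\ud y^b$ form a basis. So there are coordinates $(t,z,y)$ such that $\dev_y$ spans $\ker\beta$, $t=s$ on $\{y=0\}$, and $\ud z=\alpha$ at the origin.

Since $\ud s\wedge\beta$ is divisible by $s$, so is $\dev_ys$. Hence $s/t$ is a series with constant term $1$. Then $\ud\psi$ is a unit times $t^{-4/3}\ud t\wedge\ud z$, and $\psi\wedge\ud\psi$ is a unit times $t^{1/3}\ud t\,\ud z\,\ud y$. It follows that $\psi(\dev_y)$ is a unit times $t^{5/3}$. As $\dev_y$ lies in the kernel of $\ud\psi$,
\[
\psi=\psi|_{y=0}+\ud\int_0^y\psi(\dev_y)\,\ud y.
\]
The form $t^{1/3}\psi|_{y=0}$ depends on two variables and equals $\ud z$ at the origin, so it has an integrating factor. After changing $z$, and multiplying $t$ and $y$ by units, we reach
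\[
\psi=t^{-1/3}\ud z+\ud(t^{5/3}y).
\]

A field $\zeta$ in the stabilizer $\mathfrak k$ is determined by its Hamiltonian $\psi(\zeta)\in t^{-1/3}\R[[t,z]]$. The field $\xi_0=z\dev_z+3t\dev_t-5y\dev_y$ lies in $\mathfrak k$, and the field $\xi=-t\dev_t+2y\dev_y$ acts on $p$ as $E$ does. On a field with Hamiltonian $t^{i-1/3}z^j$, their adjoint actions have the eigenvalues $3i+j-1$ and $-i$.

The cohomology of $\mathfrak k$ is computed by the cochains of $\xi_0$-weight zero. The only negative value of $3i+j-1$ is $-1$, and it is simple. So these cochains involve only fields with $i=0$. Hence $L_\xi$ vanishes on $H(\mathfrak k)$, and Lemma \ref{lem:gauge}(2) gives the claim.

(4) Apply Lemma \ref{lem:hartogs} to $(\mu,\mu_1,\mu_2)$. The localizations in which $\mu$ is inverted are covered by (2). For the others, (1) and (3) show that inverting $\mu$ does not change the cohomology of homogeneity $m$.
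\end{proof}

By Lemma \ref{lem:strata}(4), \eqref{eq:compare} and \eqref{eq:weight}, we have $H^5(\A)=H^5_5(\A)$. Lemma \ref{lem:LPcoh} and \eqref{eq:descent} now give $\dim H^2_5(P_{LP})\leq1$, and $H^2_k(P_{LP})=0$ for all other $k\geq2$.

\subsection{The exceptional cocycle}
Let $(\theta^0,\theta^1,\theta^2)$ be the components of $\theta$, and put
\[
c=\theta^0+v_a\theta^a,\quad\sigma=\theta^1\theta^2,\quad\pi=\theta^1_x\theta^2_x,\quad\gamma_n=\dev_x^nc-(\dev_x^nv_a)\theta^a,\quad G=r\mu s'.
\]
Consider the bivector
\begin{equation}\label{eq:QLP}
Q=\int\big(\mu\,\gamma_1\gamma_3+G\,\pi\big).
\end{equation}
It has five derivatives and homogeneity zero, and it contains no undifferentiated $\theta$. Let $\kappa\colon\A^{q+3}\to\F^q$ take the coefficient of $\theta^0\theta^1\theta^2=c\sigma$ and integrate it. By Lemma \ref{lem:descent}, $\kappa$ is injective on cohomology for $k\geq1$. Put also
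\[
F=Dc',\qquad\Psi=c'F\,D\log s,\qquad\Phi=D\Psi,\qquad T_n=r^{-1}(\mu')^n\sigma.
\]
The next lemma is verified in Appendix \ref{app:B}.

\begin{lemma}\label{lem:comp}
\begin{enumerate}
\item The cocycle $\Phi$ lies in $C$, and $\kappa(\Phi)$ differs from $-6Q$ by a coboundary. In particular $[P_{LP},Q]=0$.
\item In $C[\mu^{-1}]/C$, the element $D_Q\Psi$ is cohomologous to $20\,T_3\pi\,D\mu/\mu$.
\item There are elements $\beta_a\in B[(\mu'\mu_a)^{-1}]$ of homogeneity $-1$ such that
\[
D\Big(\frac{T_5}{\mu_1\mu_2}\Big)=\beta_1+\beta_2,\qquad D\beta_1=-D\beta_2=30\,T_3\pi.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:LPobs}
The trivector $[Q,Q]$ is not a coboundary.
\end{lemma}
\begin{proof}
Suppose that it is. Since $Q$ contains no undifferentiated $\theta$, the derivation $D_Q$ anticommutes with the $\iota_i$. So $\kappa(D_Q\Phi)$ is cohomologous to $\pm6[Q,Q]$, and $D_Q\Phi$ is exact in $\A$. It has degree six and homogeneity $-1$. By \eqref{eq:compare} and Lemma \ref{lem:strata}(4), $D_Q\Phi=D\Xi$ for some $\Xi\in C_{(-1)}$.

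Then $D_Q\Psi+\Xi$ is a cocycle of degree five in $C[\mu^{-1}]$. It is exact by Lemma \ref{lem:strata}(2). By Lemmas \ref{lem:comp}(2) and \ref{lem:strata}(1), it follows that $30\,T_3\pi=D\beta$ for some $\beta\in B[(\mu')^{-1}]$ of homogeneity $-1$.

Lemma \ref{lem:strata}(3) now gives $\beta_1-\beta=Db_1$ and $\beta_2+\beta=Db_2$, with $b_a\in B[(\mu'\mu_a)^{-1}]$. Applied once more, it gives
\begin{equation}\label{eq:absurd}
\frac{T_5}{\mu_1\mu_2}=b_1+b_2+Db_{12},\qquad b_{12}\in B[(\mu'\mu_1\mu_2)^{-1}].
\end{equation}

Evaluate this algebraic identity on the field
\[
r=1,\qquad v_1=0,\qquad v_2=xy^1+\tfrac12(y^1)^2y^2.
\]
That is, substitute this field for $p$, replace the components of $\theta$ by $\ud x,\ud y^1,\ud y^2$, and replace their derivatives by zero. This takes $D$ to the exterior derivative, and $B$ to the forms on the surface $\mu=x+y^1y^2=0$. On this surface
\[
\mu'=1,\qquad\mu_1=y^2,\qquad\mu_2=y^1\big(1+\tfrac12y^1y^2\big).
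\]
Expand \eqref{eq:absurd} in Laurent series at the origin. The coefficient of $\ud y^1\ud y^2/(y^1y^2)$ is $1$ on the left. It is $0$ on the right, because each $b_a$ has a pole along only one axis and the last term is exact. This is a contradiction.
\end{proof}

So $Q$ is not a coboundary and spans $H^2_5(P_{LP})$. This completes the proof of Theorem \ref{thm:coh}.

\subsection{Proof of Theorem \ref{thm:main}}
Let $P$ be either bracket. Suppose that a deformation has been brought to the form $P+\epsilon^jP_j+O(\epsilon^{j+1})$. Then $P_j$ is a cocycle with $j+1$ derivatives, and the Jacobi identity at order $\epsilon^{2j}$ reads
\[
2[P,P_{2j}]+[P_j,P_j]=0.
\]
So the class of $P_j$ has zero square in $H^3(P)$. By Theorem \ref{thm:coh} this class is zero. Thus $P_j=[P,X]$ with $X\in\F^1_j$, and the Miura transformation generated by $\epsilon^jX$, with the appropriate sign, removes $P_j$. The composition of these transformations over $j=1,2,\ldots$ converges in the $\epsilon$-adic topology and reduces the deformation to $P$.\qed

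\section{Concluding remarks}
We have shown that the triviality theorem of one-dimensional hydrodynamics holds for the barotropic fluid in three dimensions, and for the bracket of vector fields in all dimensions $d\geq3$. When $0\in U$, Lemma \ref{lem:LPcoh} and \eqref{eq:descent} also give the whole Poisson cohomology of $P_{LP}$ with $k\geq1$ in terms of Gelfand--Fuks classes.

Both obstructions come from singularities of the fields. The one for $P_E$ has homogeneity $-1$, so it becomes exact once a component of the vorticity is inverted. The one for $P_{LP}$ becomes exact once $\mu$ is inverted. The usual requirement that a deformation be polynomial in the derivatives is therefore essential to the proof.

The theorem does not cover fluids with entropy or with a magnetic field, nor the fluid bracket in other dimensions. The tools of Section \ref{sec:tools} extend to them, but the generic fields then have differential invariants, such as the potential vorticity, and the strata need a separate study.

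\appendix
\section{Proof of Lemma \ref{lem:Po}}\label{app:A}
The cochain complex of $\mathfrak p$ is the exterior algebra on the $f_I$, with $Df_I=\pm\dev^I(f_1f_2)$. Its lowest weight is $-4$, attained by $ff_1f_2$. Let $K$ be the subcomplex generated by the $f_I$ with $|I|\geq1$. The quotient by $K$ is $fK$, a copy of $K$ with degree raised by one and weight lowered by two. So it suffices to show that $H^q(K)$ has no weight $w>0$ for $q\leq5$.

On $K$ the operators $\iota_a$ are, up to sign, $\dev/\dev f_2$ and $\dev/\dev f_1$. The $\R[\dev_1,\dev_2]$-module $K^1$ is the maximal ideal $\mathfrak n=(\dev_1,\dev_2)$. For $j\geq2$, the module $K^j$ is a direct summand of
\[
\mathfrak n^{\otimes j}=\ker\big(\R[\dev_1,\dev_2]\otimes\mathfrak n^{\otimes(j-1)}\to\mathfrak n^{\otimes(j-1)}\big).
\]
The source of this map is free and its target embeds in a free module. The ring has global dimension two, so $K^j$ is projective.

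For $j\leq1$, the horizontal cohomology below the top degree is spanned by constant forms and by $f_a\ud y^a$. These have nonpositive weight if $\ud y^a$ is given weight $-1$. So the proof of Lemma \ref{lem:descent} applies in weight $w>0$. It embeds the part of weight $w$ of $H^q(K)$ in the part of weight $w+2$ of $H^{q-2}(K/\sum\dev_aK)$. The image is $\mathfrak{sl}_2$-invariant.

Represent $j$-cochains by their symbols, which are skew polynomials in $k_1,\ldots,k_j\in\R^2$. In positive weight, a class in $K^j/\sum\dev_aK^j$ is determined by the restriction of its symbol to $\sum k_i=0$. Indeed, the kernel of this restriction is $\operatorname{Tor}_1(fK^{j-1},\R)$, which by the above has only negative weights.

For $j\leq2$ there are no nonconstant invariant symbols. For $j=3$ the invariant skew symbols are spanned by $(k_1\wedge k_2)^n$ with $n$ odd. Their weight is $2n-6=w+2$, so $n\geq5$. Put $(a,b,c)=(k_1\wedge k_2,\,k_2\wedge k_3,\,k_3\wedge k_1)$. On $k_1+\cdots+k_4=0$, the differential of this symbol is, up to sign,
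\[
\sum_{\text{cyclic}}\big(a(b-c)^n+(b-c)a^n\big).
\]
At $(a,b,c)=(1,-1,2)$ this equals $2^{n+2}-3^n-5$, which is negative for $n\geq5$. So there are no invariant cocycles of the required degree and weight.\qed

\section{Proof of Lemma \ref{lem:comp}}\label{app:B}
Put $\ell=\log r$, $\nabla=\theta^aX_a$, $\Delta=X_a\theta^a$, $\nu=v_a'\theta^a$ and $\eta=\sigma''-2\pi$. From \eqref{eq:D1} we obtain
\begin{equation}\label{eq:B1}
\begin{aligned}
Dv_1&=X_1c+cv_1'-\mu\theta^2,&Dv_2&=X_2c+cv_2'+\mu\theta^1,\\
Dc&=cc'+\mu\sigma,&D\theta^a&=c\theta^a_x+\nabla\theta^a,\\
D\mu&=c\mu'+\nabla\mu+\mu(\Delta+\nu-c'),&D\sigma&=c\sigma'-\Delta\sigma,\\
D\ell&=c\ell'+\nabla\ell+2c'+\Delta-2\nu.
\end{aligned}
\end{equation}
We also use the identities
\begin{equation}\label{eq:B2}
\begin{gathered}
\sigma\theta^a=0,\qquad\sigma\theta^a_x=-\sigma'\theta^a,\qquad\sigma'\theta^a_x=-\pi\theta^a,\qquad\sigma\theta^a_{xx}=-\eta\theta^a,\\
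\sigma\sigma'=0,\qquad\sigma\sigma''=-(\sigma')^2=2\sigma\pi.
\end{gathered}
\end{equation}

\subsection{Part (1)}
We have $F=cc''+\mu'\sigma+\mu\sigma'$, and therefore
\[
F^2=2cc''(\mu'\sigma+\mu\sigma')-2\mu^2\sigma\pi,\qquad D\log s=\frac{cs'+\nabla s}{s}-3\gamma_1.
\]
The only term of $F^2$ not divisible by $\mu$ contains $c\sigma$, which kills $cs'+\nabla s$. So $\Phi=F^2D\log s$ lies in $C$.

Use $c''=\gamma_2+v_a''\theta^a$ and $\gamma_3=\gamma_2'+v_a''\theta^a_x$. Modulo monomials with fewer than three undifferentiated $\theta$'s, we get
\begin{align*}
\Phi&\equiv c\sigma\big[6\gamma_1(\mu\gamma_2)'-6\mu\gamma_1\gamma_3-2G\pi+2r(X_as)\theta^a_x\gamma_2\big],\\
D(rs'c\sigma c'')&\equiv c\sigma\big[3\mu\gamma_1'\gamma_2-2G\pi-r(X_as)\theta^a_x\gamma_2\big].
\end{align*}
The first line plus twice the second is $6c\sigma[(\mu\gamma_1\gamma_2)'-\mu\gamma_1\gamma_3-G\pi]$. Its image under $\kappa$ is $-6Q$.

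\subsection{Part (2)}
Write $\sim$ for equality up to coboundaries in $C[\mu^{-1}]/C$. Since $D_Q$ and $D$ anticommute,
\[
D_Q\Psi\sim D_Q(c'F)\frac{D\mu}{\mu}+c'F\,D\Big(\frac{D_Q\mu}{\mu}\Big)\sim2F\,D_Qc'\,\frac{D\mu}{\mu}+\frac{F^2}{\mu}D_Q\mu.
\]
Modulo $C$ we have $F^2/\mu=2(D\mu/\mu)\,c''\sigma$. Hence
\[
D_Q\Psi\sim2\varrho\,\frac{D\mu}{\mu},\qquad\varrho=F\,D_Qc'+c''\sigma\,D_Q\mu\in B.
\]

We compute $\varrho$. Let $w_a=D_Qv_a$. Then $rw_a$ is the variational derivative of $Q$ with respect to $\theta^a$ at fixed $c$. Also $D_Qc=\delta Q/\delta r+w_a\theta^a$, the derivative being taken at fixed $v$. With $\chi_a=v_a'''\gamma_1-v_a'\gamma_3$ and $G=\mu\mu'-\mu^2\ell'$, this gives
\begin{gather*}
rw_1=\mu\chi_1-(G\theta^2_x)',\qquad rw_2=\mu\chi_2+(G\theta^1_x)',\\
rD_Qc=(\mu^2\pi)'+G'\sigma'+G\eta+\mu\chi_a\theta^a,\\
D_Q\mu=(X_1+v_1')w_2-(X_2+v_2')w_1.
\end{gather*}

From here on all equalities are in $B$, derivatives being taken before passing to the quotient. There $\mu=0$ and $\nabla\mu=-\mu'c$. Put $e=\mu_a\theta^a_x$. Then \eqref{eq:B1} and \eqref{eq:B2} give
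\begin{gather*}
\mu'c\sigma=0,\qquad\sigma e=\mu'c\sigma',\qquad\sigma'e=\mu'c\pi,\qquad\sigma\mu_a\theta^a_{xx}=\mu'c\eta,\\
D\mu'=c\mu''+\nabla(\mu')+e+\mu'\Delta,\\
D\sigma'=c\sigma''+(c'-\Delta-\nu)\sigma'-\sigma X_a(\theta^a_x).
\end{gather*}
Moreover
\begin{gather*}
G=0,\qquad G'=(\mu')^2,\qquad G''=3\mu'\mu''-2(\mu')^2\ell',\\
X_aG=\mu'\mu_a,\qquad X_a(G')=2\mu'X_a(\mu')+\mu_a(\mu''-2\mu'\ell').
\end{gather*}
Define
\begin{align*}
Z&=\sigma'\big[(\mu')^2(\nu-\nabla\ell)+2\mu'\nabla(\mu')\big]-(\mu')^2\sigma X_a(\theta^a_x),\\
W&=Zc''+cc''\big[(\mu')^2(\sigma''+2\pi)+\mu'(2\mu''-\mu'\ell')\sigma'\big].
\end{align*}
We find
\begin{align*}
rD_Qc'&=2(\mu')^2\sigma''+3\mu'(\mu''-\mu'\ell')\sigma'+\mu'\chi_a\theta^a,\\
r\sigma D_Q\mu&=-Z+\mu'(\mu''-2\mu'\ell')c\sigma'+(\mu')^2c\eta+\sigma(\mu_1\chi_2-\mu_2\chi_1).
\end{align*}
Substitute these into $\varrho$, with $F=cc''+\mu'\sigma$. The terms with $\chi_a$ cancel, because $\mu'c=-\mu_b\theta^b$. The result is
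\[
r\varrho=W+4(\mu')^3\sigma\pi.
\]
Next, $Dc''=c'c''+cc'''+(\mu\sigma)''$ and $Dc'''=2c'c'''+cc''''+(\mu\sigma)'''$. The Leibniz rule gives
\begin{align*}
rD\big(r^{-1}(\mu')^2c''\sigma'\big)&=W+(\mu')^2cc'''\sigma'-4(\mu')^3\sigma\pi,\\
rD\big(r^{-1}(\mu')^2c'''\sigma\big)&=3(\mu')^2cc'''\sigma'+6(\mu')^3\sigma\pi.
\end{align*}
Therefore
\[
\varrho=10\,T_3\pi+D\Big(r^{-1}(\mu')^2\big(c''\sigma'-\tfrac13c'''\sigma\big)\Big),
\]
which proves (2).

\subsection{Part (3)}
In $B[(\mu')^{-1}]$ the element $\sigma$ kills all undifferentiated $\theta$'s. Put $\theta^a_b=X_b\theta^a$. The formulas above give
\[
DT_n=T_n\big[(n+1)e/\mu'+(n-2)\Delta-2c'\big],
\]
and, modulo undifferentiated $\theta$'s,
\[
D\mu_a\equiv\theta^b_a\mu_b+\mu_a(\Delta-c'),\qquad D\theta^a_x\equiv c'\theta^a_x+\theta^b_x\theta^a_b,\qquad D\theta^2_1\equiv(\theta^1_1-\theta^2_2)\theta^2_1.
\]
It follows that $D(T_5/\mu_1\mu_2)=\beta_1+\beta_2$, where
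\[
\beta_1=\frac{6T_4\theta^2_x}{\mu_1}-\frac{T_5\theta^2_1}{\mu_1^2},\qquad\beta_2=\frac{6T_4\theta^1_x}{\mu_2}-\frac{T_5\theta^1_2}{\mu_2^2}.
\]
Finally,
\[
D\Big(\frac{T_4\theta^2_x}{\mu_1}\Big)=5T_3\pi+\frac{T_4\,e\,\theta^2_1}{\mu_1^2},\qquad D\Big(\frac{T_5\theta^2_1}{\mu_1^2}\Big)=\frac{6T_4\,e\,\theta^2_1}{\mu_1^2}.
\]
Hence $D\beta_1=30\,T_3\pi$, and $D\beta_2=-D\beta_1$ because $\beta_1+\beta_2$ is exact.\qed

\end{document}
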